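\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\begin{document}
\title{An elementary proof of the Humphreys conjecture in type $A$}
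\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SL_{n+1}$ over an algebraically closed field of characteristic $p>0$, and let $G_1$ be its Frobenius kernel. The Humphreys conjecture identifies the $G_1$-support variety of each indecomposable tilting module with a specific nilpotent orbit closure. Hardesty proved it for $p>n+1$, using the character formula for quantum tilting modules. We give a short proof that works with alternating Laurent polynomials and needs only basic properties of tilting modules and support varieties. The proof is valid for every prime, so it also establishes Cooper's extension of the conjecture to small characteristics.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius kernel $G_1$ and Coxeter number $h$. A finite-dimensional $G$-module $M$ has a \emph{support variety} $V_{G_1}(M)$, which is a closed union of nilpotent orbits in $\operatorname{Lie}(G)$. We are concerned with the case where $M$ is the indecomposable tilting module $T(\lambda)$ of highest weight $\lambda$.

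A dominant weight $\lambda$ lies in the lower closure of exactly one alcove. That alcove determines a two-sided cell of the affine Weyl group, and Lusztig's bijection \cite{Lu} assigns to the cell a nilpotent orbit $\cO(\lambda)$.

\begin{conj}[Humphreys \cite{Hu}]\label{conj:hum}
If $p\geq h$, then $V_{G_1}(T(\lambda))=\overline{\cO(\lambda)}$ for all dominant $\lambda$.
\end{conj}

The analogue for quantum groups is a theorem of Ostrik \cite{Os2} in type $A$ and of Bezrukavnikov \cite{Be} in general. Hardesty \cite{Ha} proved Conjecture~\ref{conj:hum} for $SL_{n+1}$ when $p>n+1$. For arbitrary $G$, Achar, Hardesty and Riche \cite{AHR} obtained the inclusion $\supseteq$ for $p>h$, and equality for sufficiently large $p$, by means of coherent sheaves on the Springer resolution. A relative version, concerning the support of $H^\bullet(G_1,T(\lambda))$, was proved for $p>h$ by Achar and Hardesty \cite{AH}. See \cite{AR} for a survey.

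\subsection{Weight cells}\label{ssec:cells}
From now on $G=SL_N(k)$ with $N=n+1\geq 2$. Let $\cP$ be the set of partitions of $N$, with the dominance order $\leq$ and the order-reversing transposition $\pi\mapsto\pi^t$. Partitions are padded with zeros when necessary. Write $e_\pi$ for a nilpotent matrix of Jordan type $\pi$ and $\cO_\pi$ for its orbit. For a set partition $C$ of $[N]=\{1,\dots,N\}$, let $\type(C)\in\cP$ be the list of its block sizes.

Represent a dominant weight by a weakly decreasing $\lambda\in\ZZ^N$, and put $\rho=(N-1,\dots,1,0)$.

\begin{defn}\label{defn:s}
Let $x=\lambda+\rho$. A subset of $[N]$ is a \emph{chain} if $|x_a-x_b|\geq p$ for all its distinct elements $a,b$. It is an \emph{antichain} if $|x_a-x_b|<p$ for all its elements $a,b$. Define $s(\lambda)$ to be the least upper bound in $\cP$ of the types of all partitions of $[N]$ into chains.
\end{defn}

This is the partition $s(\lambda)$ of \cite{Co,Ha}. There, a partition into chains is recorded as the ``positive subroot system'' of all $\epsilon_a-\epsilon_b$ with $a<b$ in a common block. Shi's description of the cells \cite{Sh} gives $\cO(\lambda)=\cO_{s(\lambda)^t}$ (cf.\ \cite[\S4]{Ha}). The following theorem therefore contains Conjecture~\ref{conj:hum} in type $A$.

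\begin{thm}\label{thm:main}
Let $G=SL_{n+1}(k)$, where $k$ has any characteristic $p>0$. For every dominant weight $\lambda$,
\[
V_{G_1}(T(\lambda))=\overline{\cO_{s(\lambda)^t}}.
\]
\end{thm}

For $p>n+1$ this is the main theorem of \cite{Ha}. The statement for all $p$ was conjectured by Cooper \cite{Co}, who proved it for $p=2$ and for several families of weights. We know of no earlier proof covering $2<p\leq n+1$.

\subsection{}
The proof takes place in the space of alternating Laurent polynomials in $z_1,\dots,z_N$. A tilting module $M$ is represented there by $A_M$, its character multiplied by the Weyl denominator.

Section~\ref{sec:cells} contains the one combinatorial statement that we need about $s(\lambda)$. In Section~\ref{sec:ideals} we show that the span of the $A_M$ over a thick tensor ideal is stable under a large algebra of difference operators (Lemma~\ref{lem:stable}). In Section~\ref{sec:sl2} we deduce that $e_\pi\in V_{G_1}(M)$ exactly when $A_M$ is nonzero at some point where the numbers $z_1^p,\dots,z_N^p$ have multiplicities $\pi$ (Proposition~\ref{prop:criterion}). The upper bound follows in Section~\ref{sec:upper}, by writing down one polynomial with the same leading term as $A_{T(\lambda)}$. In Section~\ref{sec:lower} we show that every partition into antichains gives an orbit in $V_{G_1}(T(\lambda))$, and that this variety is irreducible. These two facts give the lower bound.

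\begin{rem}
The lower bound in \cite{Ha} lifts $T(\lambda)$ to the quantum group and applies results of Ostrik \cite{Os1,Os2}, which depend on Soergel's character formula \cite{So}. The upper bound there combines an analysis of alcoves with the support varieties of induced modules \cite{NPV}. None of these results is used below, and neither is any Kazhdan--Lusztig theory. The results that we quote are listed in \S\ref{ssec:facts}.

Several ideas do come from earlier work. As in \cite{Os2,Co,Ha}, upper bounds originate in singular blocks and orbits are detected inside Levi subgroups. Reading support varieties from characters at roots of unity is the method of \cite{Os2,NPV}. Proposition~\ref{prop:chains} and Lemma~\ref{lem:specht} are known elementary facts, due to Gerstenhaber and Greene and to Haiman and Woo respectively. We include their proofs.
\end{rem}

\subsection{Standard facts}\label{ssec:facts}
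All modules are finite-dimensional. We regard $T(\lambda)$ as a module for $GL_N(k)$; its restriction to $G$ is the indecomposable tilting $G$-module with the corresponding highest weight. Let $W$ be the symmetric group on $[N]$. For $y,y'\in\ZZ^N$, write $y\sim y'$ if $y'\in Wy+p\ZZ^N$.

\begin{enumerate}
\item[(F1)] The variety $V_{G_1}(M)$ is closed and $G$-stable. It consists of the matrices $e$ with $e^p=0$ such that $M$ is not free over $k[X]/(X^p)$, where $X$ acts as $e$ (\cite{FP}; see also \cite{SFB}). In particular, $V_{G_1}(M\oplus M')=V_{G_1}(M)\cup V_{G_1}(M')$ and $V_{G_1}(M\otimes M')\subseteq V_{G_1}(M)$.

\item[(F2)] We have $\cO_\sigma\subseteq\overline{\cO_\pi}$ if and only if $\sigma\leq\pi$ (\cite{He}).

\item[(F3)] For a connected reductive group, direct sums, summands and tensor products of tilting modules are tilting. The indecomposable ones are the $T(\lambda)$, and a tilting module with highest weight $\lambda$ has $T(\lambda)$ as a summand. For $GL_N$, the exterior powers of $k^N$ and the integer powers of $\det$ are tilting. For $SL_2$, we have $T(m)=\Sym^m(k^2)$ when $0\leq m\leq p-1$ (\cite{Do}, \cite[II.E]{Ja}).

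\item[(F4)] The character of $T(\lambda)$ is the Weyl character $\chi(\lambda)$ plus a sum of Weyl characters $\chi(\mu)$ with $\mu$ dominant, $\mu<\lambda$ and $\mu+\rho\sim\lambda+\rho$. This is the linkage principle (\cite[II.6, II.E]{Ja}).
\end{enumerate}

\section{Cell regions in type $A_n$}\label{sec:cells}

\subsection{}
Suppose that $C$ and $D$ are set partitions of $[N]$, and that each block of $C$ meets each block of $D$ at most once. Any $j$ blocks of $D$ then contain at most $\sum_{B\in C}\min(|B|,j)$ elements, so
\begin{equation}\label{eqn:transverse}
\type(D)\leq\type(C)^t.
\end{equation}
In particular, this holds when $C$ consists of chains and $D$ of antichains.

The construction in the next proof is Gerstenhaber's algorithm \cite{Ge}, and part (b) is a case of Greene's theorem \cite{Gr}.

\begin{prop}\label{prop:chains}
Let $\lambda$ be dominant.
\begin{enumerate}
\item[(a)] There is a partition $C$ of $[N]$ into at most $p$ chains with $\type(C)=s(\lambda)$.
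\item[(b)] If $\pi\in\cP$ satisfies $\pi\geq\type(D)$ for every partition $D$ of $[N]$ into antichains, then $\pi\geq s(\lambda)^t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=\lambda+\rho$. For $a\in[N]$, the set $U_a=\{b\mid x_a\leq x_b<x_a+p\}$ is an antichain with at most $p$ elements. Put $P_1=[N]$. Given $P_i$, form a chain $C_i$ by running through $P_i$ in order of decreasing $x_a$, and accepting $a$ whenever $U_a$ contains no element already accepted into $C_i$. Put $P_{i+1}=P_i\setminus C_i$. By construction,
\begin{equation}\label{eqn:meets}
U_a\text{ meets each of }C_1,\dots,C_i\quad\text{whenever }a\in P_i.
\end{equation}
Hence $P_{p+1}=\emptyset$, and the nonempty $C_i$ form a partition $C$ of $[N]$ into at most $p$ chains.

Let $\pi$ be as in (b), and fix $i\geq1$. Cover $P_{i+1}$ by sets $U_a$, each time choosing the uncovered $a\in P_{i+1}$ with the least $x_a$. This produces $j\geq0$ disjoint antichains. By \eqref{eqn:meets}, their union has at least $|P_{i+1}|+ij$ elements. Completing them by singletons to a partition of $[N]$, we get
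\[
\pi_1+\dots+\pi_j\geq |P_{i+1}|+ij.
\]
So the diagram of $\pi$ has at least $|P_{i+1}|$ boxes to the right of column $i$. Equivalently,
\[
\pi^t_1+\dots+\pi^t_i\leq|C_1|+\dots+|C_i|.
\]
As $i$ was arbitrary, $\pi^t\leq\type(C)$.

By \eqref{eqn:transverse}, this applies to $\pi=\type(C')^t$ for any partition $C'$ into chains, and gives $\type(C')\leq\type(C)$. Thus $\type(C)=s(\lambda)$, and both parts follow.
\end{proof}

\section{Characters and tensor ideals}\label{sec:ideals}

\subsection{}
Let $R=\CC[z_1^{\pm1},\dots,z_N^{\pm1}]$, viewed as the ring of regular functions on $Y=(\CC^\times)^N$. For $f\in R$, put $\Alt(f)=\sum_{w\in W}\sgn(w)\,wf$. For a tilting $GL_N$-module $M$, define
\[
A_M=\ch(M)\prod_{a<b}(z_a-z_b),
\]
and abbreviate $A_\lambda=A_{T(\lambda)}$.

Let $|\cdot|$ be the Euclidean norm. If $\mu<\lambda$ are dominant, then
\[
|\lambda+\rho|^2-|\mu+\rho|^2=\langle\lambda-\mu,\lambda+\mu+2\rho\rangle>0.
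\]
So (F4) and Weyl's character formula give
\begin{equation}\label{eqn:triangular}
A_\lambda=\Alt(z^{\lambda+\rho})+\sum_{\substack{\mu+\rho\,\sim\,\lambda+\rho\\ |\mu+\rho|<|\lambda+\rho|}}c_{\lambda\mu}\Alt(z^{\mu+\rho}),
\end{equation}
where $\mu$ runs over dominant weights. By induction on the norm, $\Alt(z^{\lambda+\rho})$ is $A_\lambda$ plus a linear combination of the $A_\mu$ with $\mu$ in the same range. In particular, the $A_\lambda$ form a basis of the alternating elements of $R$, and tilting characters span the symmetric elements.

\subsection{}
A \emph{thick tensor ideal} is a class $\cI$ of tilting $GL_N$-modules that is closed under direct sums, summands, and tensor products with arbitrary tilting modules. Let $K(\cI)$ be the $\CC$-span of the $A_M$ with $M\in\cI$. It has the basis $\{A_\lambda\mid T(\lambda)\in\cI\}$, and it is stable under multiplication by symmetric elements of $R$.

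Let $\xi\in\CC$ be the $2p$-th root of unity with least positive argument, and put $\zeta=\xi^2$. For $z\in Y$, write $z^p=(z_1^p,\dots,z_N^p)$, and let $\Gamma=\{\gamma\in Y\mid\gamma^p=1\}$. For $r\in\ZZ^N$, the operator
\begin{equation}\label{eqn:pr}
(\pr_r f)(z)=p^{-N}\sum_{\gamma\in\Gamma}\gamma^{-r}f(\gamma z)
\end{equation}
keeps the terms of $f$ whose exponents are congruent to $r$ modulo $p$.

The following lemma is the main tool of the paper. It is a form, on the level of characters, of the familiar action of an affine Lie algebra by translation functors (cf.\ \cite{CR}).

\begin{lem}\label{lem:stable}
Let $\cI$ be a thick tensor ideal and $A\in K(\cI)$. Then
\[
\Alt\big(g(z)A(\gamma z)\big)\in K(\cI)\qquad\text{for all }g\in R\text{ and }\gamma\in\Gamma.
\]
Consequently $\Alt(g\pr_rA)\in K(\cI)$ for all $g\in R$ and $r\in\ZZ^N$.
\end{lem}

\begin{proof}
Write $K=K(\cI)$. Define an operator $\tau$ on $\CC[t^{\pm1}]$ by $(\tau f)(t)=f(\zeta t)$. The operators $t^m\tau^j$, for $m\in\ZZ$ and $0\leq j<p$, span an algebra $\mathcal E$. For $\phi\in\mathcal E$, let $\phi^{(a)}$ be the operator on $R$ that applies $\phi$ in the variable $z_a$. Set
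\[
\Theta(\phi_1,\dots,\phi_l)=\sum_{a_1,\dots,a_l\text{ distinct}}\phi_1^{(a_1)}\cdots\phi_l^{(a_l)}.
\]
We claim that all these operators preserve $K$.

First let $l=1$. The operator $\Theta(t^m)$ preserves $K$ because it multiplies by a symmetric element. The operator $\Theta(\tau^j)$ multiplies $z^y$ by $\sum_a\zeta^{jy_a}$, a scalar that depends only on the class of $y$ under $\sim$. By \eqref{eqn:triangular}, each $A_\lambda$ is an eigenvector, so $\Theta(\tau^j)$ preserves $K$. Finally,
\[
[\Theta(t^m\tau^j),\Theta(t^{\pm1})]=\Theta([t^m\tau^j,t^{\pm1}])=(\zeta^{\pm j}-1)\,\Theta(t^{m\pm1}\tau^j).
\]
For $0<j<p$, induction on $|m|$ now shows that $\Theta(t^m\tau^j)$ preserves $K$. This settles $l=1$. The claim follows by induction on $l$ from the identity
\[
\Theta(\phi_0,\phi_1,\dots,\phi_l)=\Theta(\phi_0)\Theta(\phi_1,\dots,\phi_l)-\sum_{i=1}^l\Theta(\phi_1,\dots,\phi_0\phi_i,\dots,\phi_l).
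\]

To prove the lemma we may assume that $g$ is a monomial. The operator $f(z)\mapsto g(z)f(\gamma z)$ then has the form $\Phi=\phi_1^{(1)}\cdots\phi_N^{(N)}$ with $\phi_a\in\mathcal E$. Since $A$ is alternating,
\[
\Alt(\Phi A)=\sum_{w\in W}w\Phi w^{-1}A=\Theta(\phi_1,\dots,\phi_N)A\in K.\qedhere
\]
\end{proof}

\section{Restriction to $SL_2$}\label{sec:sl2}

\subsection{}
Let $\pi\in\cP$ have largest part $\pi_1\leq p$, and cut $[N]$ into consecutive intervals of lengths $\pi_1,\pi_2,\dots$. Let $Z_\pi\subseteq Y$ be the subtorus of points that are constant on each interval. Let $\xi_\pi\in Y$ be the point whose coordinates on an interval of length $m$ are $\xi^{m-1},\xi^{m-3},\dots,\xi^{1-m}$. The next lemma rests on the well-known positivity of quantum dimensions (cf.\ \cite{AP,GM}).

\begin{lem}\label{lem:sl2}
Let $M$ be a tilting $GL_N$-module, and suppose $\pi_1\leq p$. Then $e_\pi\notin V_{G_1}(M)$ if and only if $\ch(M)$ vanishes identically on $\xi_\pi Z_\pi$.
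\end{lem}

\begin{proof}
Let $e$ be the positive root vector of $\mathfrak{sl}_2(k)$. Call an $SL_2$-module $Q$ \emph{free} if all Jordan blocks of $e$ on $Q$ have size $p$. Put $\dim_\xi Q=\sum_m(\dim Q_m)\xi^m$, where the $Q_m$ are the weight spaces. Since $e$ raises weights by $2$, it has a Jordan basis of weight vectors. A block of size $p$ contributes a multiple of $1+\zeta+\dots+\zeta^{p-1}=0$ to $\dim_\xi Q$. So $\dim_\xi Q=0$ when $Q$ is free.

For $m\leq p-1$, the element $e$ acts on $T(m)=\Sym^m(k^2)$ with a single Jordan block. Thus $T(p-1)$ is free. So is $T(m)$ for every $m\geq p-1$, because it is a summand of $T(p-1)\otimes T(m-p+1)$. For $m<p-1$, on the other hand,
\[
\dim_\xi T(m)=\operatorname{Im}(\xi^{m+1})/\operatorname{Im}(\xi)>0.
\]
Hence a tilting $SL_2$-module $Q$ is free if and only if $\dim_\xi Q=0$.

Now let $SL_2$ act on $k^N$ as $\bigoplus_j\Sym^{\pi_j-1}(k^2)$, so that $e$ acts with Jordan type $\pi$. For $m\leq p$, the module $\bigwedge^i\Sym^{m-1}(k^2)$ is tilting: it is a summand of the $i$-th tensor power if $i<p$, and it is trivial or zero if $i\geq p$. It follows that each $\bigwedge^ik^N$ is a tilting $SL_2$-module. By (F3), every $T(\lambda)$ is a summand of a tensor product of such exterior powers and a power of $\det$. Hence $M$ is a tilting $SL_2$-module.

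The centre of the Levi subgroup $\prod_jGL_{\pi_j}$ commutes with the image of $SL_2$. Its weight spaces $M^d$ in $M$ are therefore tilting $SL_2$-modules, and
\[
\ch(M)(\xi_\pi c)=\sum_d c^d\dim_\xi M^d\qquad(c\in Z_\pi),
\]
where the functions $c\mapsto c^d$ are distinct characters of $Z_\pi$. The sum vanishes identically if and only if every $M^d$ is free. By (F1), this means that $e_\pi\notin V_{G_1}(M)$.
\end{proof}

\subsection{}
For $u\in Y$, let $\type(u)\in\cP$ list the multiplicities of the distinct coordinates of $u$. For $f\in R$, put
\[
S(f)=\{\type(z^p)\mid z\in Y,\ f(z)\neq0\}\subseteq\cP.
\]

\begin{prop}\label{prop:criterion}
Let $M$ be a tilting $GL_N$-module and $\pi\in\cP$. Then $e_\pi\in V_{G_1}(M)$ if and only if $\pi\in S(A_M)$.
\end{prop}

\begin{proof}
If $\pi_1>p$, both conditions fail. Indeed $e_\pi^p\neq0$, and a point $z$ with $\type(z^p)=\pi$ has two equal coordinates. So assume $\pi_1\leq p$.

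Since $\xi_\pi^p\in Z_\pi$, the points $z\in\xi_\pi Z_\pi$ with $\type(z^p)=\pi$ form a dense open subset $\Omega$ of $\xi_\pi Z_\pi$. Each point of $\Omega$ has distinct coordinates. Indeed, two coordinates in one interval have ratio $\zeta^j$ with $0<|j|<p$, and coordinates in different intervals have different $p$-th powers. If $e_\pi\in V_{G_1}(M)$, then by Lemma~\ref{lem:sl2} $\ch(M)$ is nonzero at some point of $\Omega$. So is $A_M$, and hence $\pi\in S(A_M)$.

Conversely, suppose $e_\pi\notin V_{G_1}(M)$, and let $v\in Y$ satisfy $\type(v^p)=\pi$. We must show that $A_M(v)=0$. After permuting coordinates we have $v^p\in Z_\pi$. Every element of $Z_\pi$ has a $p$-th root in $Z_\pi$, so $v=\gamma v'$ with $\gamma\in\Gamma$ and $v'\in\Omega$. The points $wv'$, for $w\in W$, are distinct. Choose $g\in R$ equal to $1$ at $v'$ and to $0$ at the others. Then
\[
F=\Alt\big(g(z)A_M(\gamma z)\big)\qquad\text{satisfies}\qquad F(v')=A_M(v).
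\]
The tilting modules whose support variety omits $e_\pi$ form a thick tensor ideal $\cI$ containing $M$. By Lemma~\ref{lem:stable}, $F\in K(\cI)$. By Lemma~\ref{lem:sl2}, every element of $K(\cI)$ vanishes at $v'$. Thus $A_M(v)=0$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{}
For $\pi\in\cP$, let $\cI_\pi$ be the thick tensor ideal of tilting modules $M$ with $V_{G_1}(M)\subseteq\overline{\cO_\pi}$.

Let $C$ be a set partition of $[N]$, and let $W_C\subseteq W$ be the subgroup preserving each block. Define $\kappa\in\ZZ^N$ by letting $\kappa_a$ be the number of $b>a$ in the block of $a$. The \emph{Specht polynomial} of $C$ is the product of Vandermonde determinants
\[
\Delta_C(u)=\prod_{B\in C}\ \prod_{\substack{a,b\in B\\ a<b}}(u_a-u_b)=\sum_{w\in W_C}\sgn(w)\,u^{w\kappa}.
\]
Applying \eqref{eqn:transverse} to the level sets of $u$ gives
\begin{equation}\label{eqn:specht}
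\Delta_C(u)\neq0\quad\Longrightarrow\quad\type(u)\leq\type(C)^t.
\end{equation}

\begin{lem}\label{lem:generators}
Suppose that $C$ has at most $p$ blocks, and let $\pi=\type(C)^t$. Then
\[
\Alt\big(g\,\Delta_C(z^p)\big)\in K(\cI_\pi)\qquad\text{for every }g\in R.
\]
\end{lem}

\begin{proof}
Let $J=\{\Alt(g\,\Delta_C(z^p))\mid g\in R\}$. By \eqref{eqn:specht}, if $f\in J$ then every member of $S(f)$ is $\leq\pi$.

Choose $r\in\{0,\dots,p-1\}^N$ whose level sets are the blocks of $C$. For $y=r+pv$ with $v\in\ZZ^N$, the sum
\[
\sum_{w\in W_C}\sgn(w)z^{wy}=z^r\sum_{w\in W_C}\sgn(w)(z^p)^{wv}
\]
is divisible by $\Delta_C(z^p)$. Applying $\Alt$ shows that $\Alt(z^y)\in J$. The same then holds for every $y\sim r$. By \eqref{eqn:triangular}, we get $A_\mu\in J$ whenever $\mu+\rho\sim r$. For all such $\mu$, Proposition~\ref{prop:criterion} and (F2) give $T(\mu)\in\cI_\pi$.

The element $A=\Alt(z^{r+p\kappa})$ is a linear combination of these $A_\mu$, so it lies in $K(\cI_\pi)$. We have $wr\equiv r\pmod p$ exactly when $w\in W_C$, and hence $\pr_rA=z^r\Delta_C(z^p)$. By Lemma~\ref{lem:stable},
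\[
\Alt\big(g\,\Delta_C(z^p)\big)=\Alt(gz^{-r}\pr_rA)\in K(\cI_\pi).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
For every dominant $\lambda$, we have $V_{G_1}(T(\lambda))\subseteq\overline{\cO_{s(\lambda)^t}}$.
\end{prop}

\begin{proof}
Take $C$ as in Proposition~\ref{prop:chains}(a). Put $x=\lambda+\rho$ and $y=x-p\kappa$. By Lemma~\ref{lem:generators}, the element
\[
F=\Alt\big(z^y\Delta_C(z^p)\big)=\sum_{w\in W_C}\sgn(w)\Alt(z^{y+pw\kappa})
\]
lies in $K(\cI_{s(\lambda)^t})$.

Along each block of $C$, the vector $\kappa$ is strictly decreasing, and $y$ is weakly decreasing because the block is a chain. For $w\in W_C$, the rearrangement inequality gives $\langle y,w\kappa\rangle\leq\langle y,\kappa\rangle$, with equality only if $wy=y$. So if $wy\neq y$, then $|y+pw\kappa|<|x|$. If $wy=y$, then $y+pw\kappa=wx$, and the corresponding term of $F$ is $\sgn(w)\Alt(z^{wx})=\Alt(z^x)$.

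Thus $F$ is a positive multiple of $\Alt(z^x)$ plus terms whose exponents have smaller norm. By \eqref{eqn:triangular}, the coefficient of the basis element $A_\lambda$ in $F$ is nonzero. Hence $T(\lambda)\in\cI_{s(\lambda)^t}$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{}
The leading term of $A_\lambda$ alone forces certain orbits into the support variety.

\begin{lem}\label{lem:antichains}
Let $\lambda$ be dominant, and let $D$ be a partition of $[N]$ into antichains. Then $e_{\type(D)}\in V_{G_1}(T(\lambda))$.
\end{lem}

\begin{proof}
Let $Z\subseteq Y$ be the group of points $z$ such that $z^p$ is constant on each block of $D$. Put $x=\lambda+\rho$, and suppose that a monomial $z^y$ with $y\neq x$ agrees with $z^x$ on $Z$. The group $Z$ contains $\Gamma$ and all points that are constant on the blocks. So $y=x+pv$, where $v\in\ZZ^N$ is nonzero and has sum zero on each block.

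As the blocks are antichains, there is $c\in\mathbb{R}^N$, constant on each block, with $|x_a-c_a|<p/2$ for all $a$. Then
\[
2|\langle x,v\rangle|=2|\langle x-c,v\rangle|<p\sum_a|v_a|\leq p|v|^2.
\]
Hence $|y|^2-|x|^2=p\,(2\langle x,v\rangle+p|v|^2)>0$. By \eqref{eqn:triangular}, the monomial $z^y$ does not occur in $A_\lambda$.

Since $z^x$ does occur, linear independence of the characters of $Z$ shows that $A_\lambda(z)\neq0$ for some $z\in Z$. The level sets of $z^p$ are unions of blocks of $D$, so $\type(z^p)\geq\type(D)$. The lemma follows from Proposition~\ref{prop:criterion}, (F1) and (F2).
\end{proof}

\begin{exmp}
Let $N=6$, $p=7$ and $\lambda+\rho=(13,8,7,6,5,0)$. Then $s(\lambda)^t=(4,2)$. There are partitions into antichains of types $(4,1,1)$ and $(3,3)$, but none of type $(4,2)$. To reach $\cO_{(4,2)}$, we need to know that the two smaller orbits lie in one irreducible component of the support variety.
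\end{exmp}

\subsection{Irreducibility}
Call $\cF\subseteq\cP$ a \emph{lower set} if $\sigma\leq\pi\in\cF$ implies $\sigma\in\cF$. The following fact about polynomials is due to Haiman and Woo. The proof is adapted from that of Murai, Ohsugi and Yanagawa \cite[Theorem~1.1]{MOY}.

\begin{lem}\label{lem:specht}
Let $\cF$ be a lower set. Let $f\in\CC[u_1^{\pm1},\dots,u_N^{\pm1}]$, and suppose that $\type(u)\in\cF$ for every $u\in Y$ with $f(u)\neq0$. Then $f$ lies in the ideal generated by the $\Delta_C$ with $\type(C)^t\in\cF$.
\end{lem}

\begin{proof}
We may assume that $f$ is a nonzero polynomial. Let $\ini(f)$ denote its leading monomial in the lexicographic order with $u_N>\dots>u_1$.

\smallskip
\noindent\emph{Claim.} For any nonzero polynomial $f$, there are a set partition $C$ and a point $u\in Y$ such that $\ini(\Delta_C)$ divides $\ini(f)$, $f(u)\neq0$, and $\type(C)^t\leq\type(u)$.
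\smallskip

Granting the claim, we have $\type(C)^t\in\cF$. By \eqref{eqn:specht}, $\Delta_C$ then satisfies the hypothesis of the lemma. Subtracting a suitable multiple of $\Delta_C$ from $f$ preserves this hypothesis and cancels the leading term. The lemma follows by induction on $\ini(f)$.

We prove the claim by induction on $N$, the case $N=0$ being trivial. Let $d$ be the degree of $f$ in $u_N$. Apply the claim to the coefficient of $u_N^d$ to get $C'$ and $u'$. Put $\mu=\type(C')^t$ and $\nu=\type(u')$, so that $\mu\leq\nu$.

Choose distinct $c_1,\dots,c_{d+1}\in\CC^\times$ such that $c_i$ occurs exactly $\nu_i\geq0$ times in $u'$. The polynomial $f(u',\cdot)$ has degree $d$, so some $c_i$ is not a root. Put $u=(u',c_i)$. Then $\type(u)$ is obtained from $\nu$ by adding $1$ to $\nu_i$ and reordering.

Form $C$ by adding $N$ to a largest block of $C'$ of size at most $d$, or as a singleton if there is no such block. Let $l\leq d+1$ be the size of the resulting block. Then $\ini(\Delta_C)=u_N^{l-1}\ini(\Delta_{C'})$ divides $\ini(f)$. Since $\mu_j$ counts the blocks of $C'$ of size at least $j$, the partition $\type(C)^t$ is obtained from $\mu$ by adding $1$ to $\mu_l$, and $\mu_l=\dots=\mu_{d+1}$.

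It remains to compare the sums of the first $j$ parts of $\type(C)^t$ and $\type(u)$. The required inequality is immediate from $\mu\leq\nu$ unless $l\leq j<i$ and $\mu_1+\dots+\mu_j=\nu_1+\dots+\nu_j$. In that case $\mu\leq\nu$ gives $\mu_j\geq\nu_j$ and
\[
\nu_{j+1}+\dots+\nu_i\geq\mu_{j+1}+\dots+\mu_i=(i-j)\mu_j\geq(i-j)\nu_j.
\]
Hence $\nu_i=\nu_j$. Adding $1$ to $\nu_i$ therefore raises the sum of the $j$ largest parts by $1$, as required.
\end{proof}

\begin{prop}\label{prop:irreducible}
For every dominant $\lambda$, the variety $V_{G_1}(T(\lambda))$ is the closure of a single orbit.
\end{prop}

\begin{proof}
Let $\cF=\{\pi\mid e_\pi\in V_{G_1}(T(\lambda))\}$. By (F1) and (F2), this is a lower set whose members satisfy $\pi_1\leq p$. By Proposition~\ref{prop:criterion}, $\cF=S(A_\lambda)$. Write
\[
A_\lambda=\sum_{r\in\{0,\dots,p-1\}^N}z^rf_r(z^p),\qquad\text{where }z^rf_r(z^p)=\pr_rA_\lambda.
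\]
If $f_r(z^p)\neq0$, then \eqref{eqn:pr} shows that $A_\lambda(\gamma z)\neq0$ for some $\gamma\in\Gamma$, and so $\type(z^p)\in\cF$. Thus Lemma~\ref{lem:specht} applies to each $f_r$. It gives
\[
A_\lambda=\sum_{C:\ \type(C)^t\in\cF}g_C\,\Delta_C(z^p)\qquad\text{with }g_C\in R.
\]
Each $C$ in this sum has at most $p$ blocks. Applying $\Alt$ and Lemma~\ref{lem:generators}, we obtain
\[
N!\,A_\lambda\in\sum_{\pi\in\cF}K(\cI_\pi).
\]
Each $K(\cI_\pi)$ is spanned by a subset of the basis $\{A_\mu\}$. So $T(\lambda)\in\cI_\pi$ for some $\pi\in\cF$. For this $\pi$ we have $e_\pi\in V_{G_1}(T(\lambda))\subseteq\overline{\cO_\pi}$, and hence $V_{G_1}(T(\lambda))=\overline{\cO_\pi}$.
\end{proof}

\subsection{}
Together with Proposition~\ref{prop:upper}, the next statement completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:lower}
For every dominant $\lambda$, we have $V_{G_1}(T(\lambda))\supseteq\overline{\cO_{s(\lambda)^t}}$.
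\end{prop}

\begin{proof}
By Proposition~\ref{prop:irreducible}, $V_{G_1}(T(\lambda))=\overline{\cO_\pi}$ for some $\pi$. By Lemma~\ref{lem:antichains}, $\pi\geq\type(D)$ for every partition $D$ of $[N]$ into antichains. Proposition~\ref{prop:chains}(b) gives $\pi\geq s(\lambda)^t$.
\end{proof}

\end{document}
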